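\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumerate,hyperref}

\def\reals{{\mathbb R}}
\def\Balls{{\mathbb B}}
\def\K{{\mathcal K}}
\def\C{{\mathcal C}}
\def\eps{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof for Dynamic Nearest-Neighbor Searching\\ Under General Metrics in $\reals^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a norm on $\reals^3$ whose unit ball $K$ is semi-algebraic of constant complexity, and consider a changing set of $n$ homothets of $K$. Agarwal, Katz and Sharir showed that, for every $s\in[n,n^3]$, intersection and nearest-neighbor queries can be answered in $O^*(n/s^{1/3})$ time, with $O^*(s)$ storage and $O^*(s/n)$ amortized expected update time. We give a short proof of their theorem.
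\begin{enumerate}[(i)]
\item The only geometric bound it uses is the classical one for lower envelopes of bivariate functions. It needs no $k$-levels, no four-dimensional vertical decompositions, and no test sets.
\item A single tree gives the entire trade-off, all query types, and both kinds of updates, without parametric search.
\end{enumerate}
The resulting data structure is deterministic, and $K$ need not be strictly convex.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
Let $\|\cdot\|$ be a norm on $\reals^3$ whose unit ball $K$ is semi-algebraic of constant complexity. That is, $K$ is a Boolean combination of a bounded number of polynomial inequalities of bounded degree. For $c\in\reals^3$ and $\rho\ge0$, write $K(c,\rho)=c+\rho K$. The \emph{$K$-distance} between the homothets $K(c,\rho)$ and $K(c',\rho')$ is $\|c-c'\|-\rho-\rho'$. It is at most $0$ exactly when they intersect.

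The task is to store a set $\K$ of $n$ homothets, subject to insertions and deletions, for three kinds of queries with a homothet $K_0$. A \emph{nearest-neighbor} (NN) query asks for a member of $\K$ at minimum $K$-distance from $K_0$. An \emph{intersection-detection} query asks for one member that intersects $K_0$, if there is any, and an \emph{intersection-reporting} query asks for all of them.

A bound $O^*(g)$ stands for $O(gn^\eps)$, for any prescribed $\eps>0$; the data structure and the constants may depend on $\eps$ and $K$. We use the customary real RAM, in which roots of polynomials of constant degree are computed exactly in constant time.

\paragraph{Related work.}
Matou\v{s}ek~\cite{Mat92} introduced shallow cuttings and shallow partitions for halfspace range reporting. Agarwal and Matou\v{s}ek~\cite{AM95} made the resulting structures dynamic, which gives dynamic Euclidean NN searching. In the plane, polylogarithmic bounds are due to Chan~\cite{Chan10} for the Euclidean metric and to Kaplan et al.~\cite{KMRSS} for general metrics.

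The problem above was solved by Agarwal, Katz and Sharir~\cite{AKS}, and we know of no other proof of their result. They combine two structures. The first, of near-cubic size, needs a decomposition of the $k$-level of the distance functions in $\reals^4$. They derive it, in polar coordinates around each center, from the decomposition of $({\le}k)$-levels in~\cite{KMRSS}. The second, of linear size, uses the partition machinery of Sharir and Shaul~\cite{ShSh}. This requires a \emph{test set}, a small family of ranges that stands in for all shallow queries. Their test set is built from a four-dimensional vertical decomposition~\cite{Kol}. Its members are more complicated than homothets, so they also need the recent theorem of Agarwal, Ezra and Sharir~\cite{AES} on decomposing envelopes of arbitrary trivariate functions. Insertions, the trade-off and NN queries are then added by three separate transformations, the last being parametric search.

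\paragraph{Our results.}
We prove the main theorem of~\cite{AKS} in the following slightly stronger form. The original assumes that $K$ is strictly convex, and its update bound holds in expectation.

\begin{theorem}\label{thm:main}
Let $K$ be the unit ball of a norm on $\reals^3$, semi-algebraic of constant complexity, and let $s\in[n,n^3]$. A set of $n$ homothets of $K$ can be stored in a deterministic data structure of size $O^*(s)$, built in $O^*(s)$ time, with the following performance. NN and intersection-detection queries take $O^*(n/s^{1/3})$ time. An intersection-reporting query with $k$ answers takes $O^*(n/s^{1/3})+O(k)$ time. Insertions and deletions take $O^*(s/n)$ amortized time.
\end{theorem}

The proof has three steps. In Section~\ref{sec:decomp} we decompose the region below the lower envelope. We take the polar coordinates from~\cite{AKS}, but need them only for Voronoi cells, which are star-shaped. In Section~\ref{sec:shallow} we apply this one decomposition to a random sample of input objects, to get a shallow cutting, and to a random sample of queries, to get a shallow partition. The main new point is that the partition is obtained for every finite set of actual queries, with a bound independent of their number, and then for all queries at once by compactness. This is what removes the test set. In Section~\ref{sec:ds} we observe that existence is all we need, because both objects can be found by brute force on a sample of constant size. They then serve as two kinds of nodes in one tree.

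Several of the devices are borrowed. Decomposing the Voronoi diagram of a sample goes back to Clarkson~\cite{Cl88}, and replacing a level by the envelopes of several samples to Chan~\cite{Chan00}. Har-Peled~\cite{HP} used LP duality in place of reweighting to obtain low crossing numbers. Quantifier elimination on a constant-size sample is used in a similar way in~\cite{AAEZ}. Setting aside heavily replicated objects, and rebuilding periodically, come from~\cite{AM95}. Sending insertions to the set-aside objects comes from~\cite{Chan10}.

\section{Decomposition of the Region Below the Lower Envelope}\label{sec:decomp}

\paragraph{Preliminaries.}
To break ties, we let radii take values in $\Lambda=\reals^2$, added coordinatewise and ordered lexicographically. A real number $y$ is identified with $(y,0)$, and the second coordinate of a radius is its \emph{tag}. A \emph{ball} is any pair $a=(c_a,\rho_a)$ in $\Balls=\reals^3\times\Lambda=\reals^5$; negative radii are allowed. Put
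\[
f_a(x)=\|x-c_a\|-\rho_a\in\Lambda .
\]
Balls $a$ and $b$ \emph{meet} if $f_a(c_b)\le\rho_b$. This relation is symmetric.

Each input homothet $K(c,\rho)$ receives its own positive tag $z$ and becomes the ball $(c,(\rho,z))$, called a \emph{site}. A query homothet receives the tag $0$. Then a site meets a query exactly when the two homothets intersect. For every $x\in\reals^3$, the values $f_a(x)$ of the sites are distinct, and the site with the smallest value answers every NN query centered at $x$.

A \emph{cell} is a semi-algebraic subset of $\Balls$, possibly empty, whose complexity is bounded in terms of $K$ alone. For $\sigma\subseteq\Balls$, let $N(\sigma)$ be the set of balls that meet some ball of $\sigma$; we say that these balls \emph{touch} $\sigma$. We write $N(a)$ for $N(\{a\})$.

Besides the minimax theorem for finite games and Tychonoff's theorem, we use three standard facts.

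\begin{enumerate}[(F1)]
\item \emph{Envelopes} (Halperin and Sharir~\cite{HS}). Given semi-algebraic functions $g_1,\dots,g_h\colon\reals^2\to\reals\cup\{\infty\}$ of constant complexity, the plane can be partitioned into $O^*(h^2)$ semi-algebraic sets of constant complexity, on each of which the first index attaining $\min_j g_j$ is constant. These sets are the vertices, edges and pseudo-trapezoids of the vertically decomposed minimization diagram. The usual general-position assumption entails no loss of generality; see~\cite[Chapter~7]{SA}.

\item \emph{Quantifier elimination}~\cite{BPR}. A first-order formula over the reals, of constant length and with real parameters, defines a semi-algebraic set of constant complexity. In constant time one can test membership in this set, and find a point in it if it is nonempty.

\item \emph{Sampling}~\cite{VC,HW}. Suppose that objects and ranges are described by a constant number of reals, and that membership is a semi-algebraic predicate of constant complexity. Then there is a constant $c$ such that, for every finitely supported distribution on the objects and every $\eta\le1/2$, each of the following holds with probability at least $9/10$. A sample of at least $c\eta^{-1}\log\eta^{-1}$ independent draws hits all ranges of measure at least $\eta$ (it is an \emph{$\eta$-net}). A sample of at least $c\eta^{-2}\log\eta^{-1}$ independent draws estimates the measures of all ranges to within $\eta$ (it is an \emph{$\eta$-approximation}). For constant $\eta$ and the uniform distribution on a finite set $P$, an $\eta$-approximation $S\subseteq P$ of constant size can be computed deterministically in $O(|P|)$ time~\cite{Mat95,CM}.
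\end{enumerate}
A cell is described by the coefficients of its polynomials and one of finitely many Boolean formulas. By (F2), fact (F3) therefore applies to the predicates $b\in\sigma$ and $b\in N(\sigma)$, with either the balls or the cells as objects.

\paragraph{The decomposition.}
The following lemma contains all the geometry that we need.

\begin{lemma}\label{lem:decomp}
For any $h$ balls $b_1,\dots,b_h$, the set of balls that meet none of them can be partitioned into $O^*(h^3)$ cells.
\end{lemma}

\begin{proof}
Number the balls by non-increasing tag. Let $c_j$ be the center of $b_j$, and let $d_j(x)$ be the first coordinate of $f_{b_j}(x)$. Let $V_i$ be the set of points $x$ at which $i$ is the first index minimizing $d_j(x)$. The sets $V_i$ partition $\reals^3$, and $\min_j f_{b_j}=f_{b_i}$ on $V_i$. It suffices to partition each $V_i$ into $O^*(h^2)$ sets $\Delta$ of constant complexity, since the sets $\{(x,\rho)\mid x\in\Delta,\ \rho<f_{b_i}(x)\}$ are then the required cells.

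Fix $i$, and write each point other than $c_i$ as $c_i+\ell u$, with $\ell>0$ and $u$ on the boundary of the cube $[-1,1]^3$. As $\ell$ grows, $d_i$ increases at rate exactly $\|u\|$. By the triangle inequality, every other $d_j$ increases at rate at most $\|u\|$. So $d_j-d_i$ is continuous and non-increasing along the ray.

Let $I_j(u)$ be the set of $\ell>0$ at which $d_j>d_i$ (if $j<i$), or at which $d_j\ge d_i$ (if $j>i$). For some $g_j(u)\in[0,\infty]$, this set is $\{\ell\mid 0<\ell<g_j(u)\}$ in the first case and $\{\ell\mid 0<\ell\le g_j(u)\}$ in the second. The point $c_i+\ell u$ lies in $V_i$ exactly when $\ell\in\bigcap_{j\ne i}I_j(u)$. This intersection equals $I_j(u)$ for the first index $j$ that minimizes $g_j(u)$.

By (F2), the functions $g_j$ have constant complexity. Applying (F1) on each face of the cube, we partition the directions into $O^*(h^2)$ sets $U$ of constant complexity, on each of which this index $j$ is fixed. The sets $\{c_i+\ell u\mid u\in U,\ \ell\in I_j(u)\}$, together with $\{c_i\}$ if $c_i\in V_i$, partition $V_i$.
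\end{proof}

\section{Shallow Cuttings and Shallow Partitions}\label{sec:shallow}

In this section $r$ is a sufficiently large integer, $O^*(\cdot)$ hides factors $r^\eps$, and $\delta=1/r^2$. A ball is \emph{shallow} for a finite set $S$ of sites if it meets at most $\delta|S|$ of them. Both constructions start from the same random list of cells.

\begin{lemma}\label{lem:random}
There is an integer $t$, with $3r^3\le t=O^*(r^3)$, such that for every finitely supported distribution $\mu$ on $\Balls$ there is a random list $\Xi$ of $t$ pairwise disjoint cells, with finitely many outcomes, satisfying:
\begin{enumerate}[(i)]
\item $\mu(N(\sigma))\le 1/(2r)$ for every $\sigma\in\Xi$;
\item each ball $a$ lies in a cell of $\Xi$ with probability at least $3/4-\mu(N(a))/(4\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $h=O(r\log r)$ balls independently from $\mu$. With probability at least $9/10$ they form a $1/(2r)$-net for the ranges $N(\sigma)$. If they do, take the cells of Lemma~\ref{lem:decomp}, and otherwise take none. Pad the list to length $t$ with empty cells. No sampled ball touches a cell of the list, which gives (i). A ball $a$ is left uncovered only if the sample is not a net or $a$ meets a sampled ball. This has probability at most $1/10+h\mu(N(a))$, and $h\le 1/(4\delta)$ for large $r$.
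\end{proof}

\paragraph{Shallow cuttings.}
We first sample sites, so that the cells consist of queries.

\begin{lemma}\label{lem:cutting}
For every finite nonempty set $S$ of sites there are $T=O^*(r^3)$ cells that cover all shallow balls, each touched by at most $|S|/(2r)$ sites of $S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:random} with $\mu$ uniform on $S$, and pick a uniformly random entry of $\Xi$. This defines a distribution on cells, each touched by at most $|S|/(2r)$ sites. For every shallow ball $b$, the range $\{\sigma\mid b\in\sigma\}$ has measure at least $1/(2t)$. By (F3), some $T=O(t\log t)$ of these cells hit all these ranges.
\end{proof}

\paragraph{Limits of cells.}
Identify the subsets of a set $X$ with the points of $\{0,1\}^X$, which is compact in the product topology. The next lemma says that limits of cells are cells. It is an elementary case of a known phenomenon in model theory~\cite{MS}; the description of hemispaces in its proof is also known~\cite{MLS}.

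\begin{lemma}\label{lem:limit}
For every $C$, the semi-algebraic subsets of $\Balls$ defined by at most $C$ polynomials of degree at most $C$ belong to a compact family $\C\subseteq\{0,1\}^\Balls$ of semi-algebraic sets, whose complexity is bounded in terms of $C$.
\end{lemma}

\begin{proof}
Call $H\subseteq\reals^D$ a \emph{hemispace} if both $H$ and its complement are convex. A failure of convexity is witnessed by three points, so the hemispaces form a closed, hence compact, family. If a hemispace $H$ is neither empty nor the whole space, some hyperplane weakly separates it from its complement. One open side then lies in $H$, the other is disjoint from $H$, and $H$ intersects the hyperplane in a hemispace of that hyperplane. By induction, $H$ is defined by the signs of at most $D$ affine functions.

Let $v\colon\Balls\to\reals^D$ list the monomials of degree at most $C$. Each of the given sets is a Boolean combination of $v^{-1}(H_1),\dots,v^{-1}(H_{2C})$, for some hemispaces $H_i$. Let $\C$ consist of all such combinations. Its members have bounded complexity. It is compact because it is the union, over finitely many Boolean functions, of continuous images of a compact space.
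\end{proof}

\paragraph{Shallow partitions.}
Now we sample queries, so that the cells contain sites. The cells below may overlap or repeat, and are counted with multiplicity.

\begin{lemma}\label{lem:partition}
For every finite set $S$ of at least $t$ sites there is a list of $2t$ cells such that
\begin{enumerate}[(i)]
\item each cell contains at most $2|S|/t$ sites of $S$;
\item their union contains at least $|S|/8$ sites of $S$;
\item each shallow ball touches at most $2t/r$ of the cells.
\end{enumerate}
\end{lemma}

\begin{proof}
We first achieve (iii) for an arbitrary finite nonempty set $Q$ of shallow balls. Call a list of $2t$ cells \emph{balanced} if it satisfies (i) and covers at least half of $S$.

Let $\mu$ be any distribution on $Q$. The balls of $Q$ are shallow, so the average of $\mu(N(a))$ over $a\in S$ is at most $\delta$. By Lemma~\ref{lem:random}(ii), some outcome $\Xi$ covers at least half of $S$. Cut each of its cells, by intervals of tags, into as few pieces as possible with at most $\lceil|S|/t\rceil$ sites each. As the $t$ cells are disjoint, this creates at most $2t$ pieces. After padding with empty cells we have a balanced list. By Lemma~\ref{lem:random}(i), a ball drawn from $\mu$ touches, in expectation, at most a $1/(2r)$ fraction of it.

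Consider the game in which one player picks a balanced list, the other picks $b\in Q$, and the payoff is the fraction of the list that $b$ touches. There are finitely many payoff vectors, so we may treat the game as finite. By the minimax theorem, there is a random balanced list for which the expected payoff is at most $1/(2r)$ for \emph{every} $b\in Q$. Let $\pi$ be the distribution of a uniformly random entry of this random list.

Draw $2t$ cells independently from $\pi$. They satisfy (i). A site that the random balanced list covers with probability $p$ is now covered with probability at least
\[
1-\bigl(1-p/(2t)\bigr)^{2t}\ge 1-e^{-p}\ge p/2 .
\]
The expected fraction of $S$ that is covered is thus at least $1/4$, so (ii) holds with probability at least $1/7$. Since $2t\ge r^3$ and $r$ is large, with probability at least $9/10$ the drawn cells form a $1/(2r)$-approximation of $\pi$ for the ranges $\{\sigma\mid b\in N(\sigma)\}$. In that case each $b\in Q$ touches at most a $1/r$ fraction of them. As $1/7+9/10>1$, some list satisfies (i), (ii), and (iii) for all $b\in Q$.

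The complexity of these cells does not depend on $Q$ or $r$, so they all lie in one compact family $\C$ given by Lemma~\ref{lem:limit}. For a shallow ball $b$, let $F_b\subseteq\C^{2t}$ be the set of lists that satisfy (i), (ii), and (iii) for $b$. This set is closed: (i) and (ii) involve only the finitely many points of $S$, and a violation of (iii) is witnessed by one point in each touched cell. We have shown that any finitely many of the sets $F_b$ intersect. By compactness, all of them do.
\end{proof}

\section{Dynamic Data Structure for Proximity Queries}\label{sec:ds}

Fix $\eps\in(0,1)$, and put $\theta=0.95$ and $\kappa=\max\{2T/r,\ 1+2t/r\}=O^*(r^2)$. From now on $r$ is a constant, so large that
\begin{equation}\label{eq:r}
\kappa\le r^{2+\eps/2}\qquad\text{and}\qquad \lambda:=\theta^\eps+r^{-\eps/2}<1 .
\end{equation}

\subsection{Splitting a set of sites}

\begin{lemma}\label{lem:split}
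Let $P$ be a set of $\nu\ge16t$ sites. In $O(\nu)$ time we can compute a \emph{split} of $P$, of either of the two types below. It consists of $O(1)$ subsets $P_0,P_1,\ldots\subseteq P$ and a rule that maps any $x\in\reals^3$, in $O(1)$ time, to a ball $b(x)$ centered at $x$ and a set of indices $J(x)\ni0$. The following properties hold.
\begin{enumerate}[(P1)]
\item The ball $b(x)$ meets at least $\delta\nu/2$ sites of $P$. All sites of $P$ that meet it lie in the sets $P_i$ with $i\in J(x)$, and these sets are pairwise disjoint.
\item $|P_0|\le0.9\nu$.
\item In a \emph{cutting split}, $|P_i|\le\nu/r$ for $i\ge1$, $|J(x)|=2$, and each site is in at most $\kappa$ of the sets. In a \emph{partition split}, $|P_i|\le\nu/r^3$ for $i\ge1$, $|J(x)|\le\kappa$, and each site is in exactly one set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=1/(16t)$. By (F3), compute a constant-size $\eta$-approximation $S\subseteq P$ for the ranges $N(\sigma)$ and for unions of at most $2t$ cells. Single points are cells, so $1/|S|\le1/\nu+\eta\le2\eta$, and in particular $|S|\ge8t$.

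Let $b(x)$ be the ball centered at $x$ whose radius is the $\lfloor\delta|S|\rfloor$-th smallest of the distinct values $f_a(x)$, $a\in S$. It meets exactly $\lfloor\delta|S|\rfloor$ sites of $S$. Hence it is shallow for $S$, and it meets at least $(\delta-3\eta)\nu\ge\delta\nu/2$ sites of $P$.

Since $|S|$ and $r$ are constants, the conclusions of Lemmas~\ref{lem:cutting} and~\ref{lem:partition} for $S$ are first-order conditions of constant length on the descriptions of the cells. The lemmas say that these conditions can be satisfied. So by (F2) we can find such cells $\sigma_1,\sigma_2,\ldots$ in $O(1)$ time.

For a cutting split, use the cells of Lemma~\ref{lem:cutting}. Each set $L_i=P\cap N(\sigma_i)$ has at most $(1/(2r)+\eta)\nu\le\nu/r$ sites. Let $P_0$ consist of the sites that lie in more than $2T/r$ of the $T$ sets $L_i$; there are at most $\nu/2$ of them. Put $P_i=L_i\setminus P_0$, and $J(x)=\{0,i\}$, where $\sigma_i$ is the first cell that contains $b(x)$. Every site of $P$ that meets $b(x)$ is in $L_i\subseteq P_0\cup P_i$.

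For a partition split, use the cells of Lemma~\ref{lem:partition}. Put each site into $P_i$, where $\sigma_i$ is the first cell that contains it, or into $P_0$ if there is no such cell. Then $|P_i|\le(2/t+\eta)\nu\le\nu/r^3$ for $i\ge1$, and $|P_0|\le(7/8+\eta)\nu\le0.9\nu$. Let $J(x)$ consist of $0$ and the at most $2t/r$ indices of the cells that $b(x)$ touches. If a site of $P_i$, $i\ge1$, meets $b(x)$, then $b(x)$ touches $\sigma_i$, so $i\in J(x)$.
\end{proof}

\subsection{The tree}

\paragraph{Data structure.}
Put $m=\sqrt{s/n}\in[1,n]$; this value is reset whenever the whole tree is rebuilt. Each node $v$ keeps its current set $P_v$ of sites in a search tree ordered by tag. The root holds all the sites. Let $n_v$ be the size that $P_v$ had when $v$ was last built.

If $n_v<16t$, then $v$ is a leaf. Otherwise $v$ stores a split of $P_v$, with rule $b_v(\cdot),J_v(\cdot)$, and has a recursively built child for each set of the split. We use a partition split if $n_v>r^3m$, and a cutting split otherwise. The child for $P_0$ is called the \emph{spare} child.

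\paragraph{Update procedure.}
An update starts at the root. A new site is added to $P_v$ and passed to the spare child only. A deleted site is removed from $P_v$ and passed to the children that contain it. If $v$ is a leaf, or has now received more than $\delta n_v/4$ updates since it was built, we rebuild the subtree of $v$ instead of passing the update on.

Since $J_v(x)$ always includes the spare child, every internal node $v$ satisfies the following between updates.
\begin{description}
\item[(I)] Property (P1) holds for the current sets, with $\delta n_v/4$ in place of $\delta\nu/2$. The bounds in (P3) on $|J_v(x)|$ and on the number of sets containing a site remain valid.
\item[(II)] The spare child $w$ has $n_w\le(0.9+\delta/4)n_v\le\theta n_v$. Any other child $w$ has $n_w\le n_v/r$ at a cutting split, and $n_w\le n_v/r^3$ at a partition split.
\end{description}

\paragraph{Query procedure.}
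Let $q=(x,\rho)$ be the query ball. For an NN query we descend from each visited internal node $v$ to the children in $J_v(x)$, and return the site that minimizes $f_a(x)$ over the visited leaves. To see that this is correct, note that $b_v(x)$ meets some site of $P_v$, so it meets the nearest one. By (I), that site belongs to a visited child. For intersection detection we test whether the nearest neighbor meets $q$.

A reporting query makes the same descent, with one exception. If $\rho$ is at least the radius of $b_v(x)$, we scan $P_v$, report the sites that meet $q$, and do not descend from $v$. By (I), such a scan reports at least $\delta n_v/4$ sites, which pays for its $O(n_v)$ cost. If $\rho$ is smaller, every site that meets $q$ also meets $b_v(x)$, so descending loses nothing. Visited leaves are scanned too. By (I), the scanned sets are pairwise disjoint. Thus each answer is reported once, and the scans at internal nodes cost $O(k)$ in total.

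\paragraph{Analysis.}
Define the increasing functions
\[
\varphi(y)=y^\eps\max\{1,y/m\}^{2/3},\qquad \psi(y)=y^\eps\min\{y,r^3m\}^2 .
\]
We claim that for every internal node $v$, point $x$ and site $a$,
\begin{equation}\label{eq:pot}
\sum_{w\in J_v(x)}\varphi(n_w)\le\lambda\varphi(n_v),\qquad
\sum_{w:\ a\in P_w}\psi(n_w)\le\lambda\psi(n_v),
\end{equation}
where $w$ ranges over children of $v$. Write $\nu=n_v$. Multiplying $y$ by $\gamma\le1$ multiplies $\varphi(y)$ and $\psi(y)$ by at most $\gamma^\eps$. So, by (II), the spare child contributes at most $\theta^\eps\varphi(\nu)$ and $\theta^\eps\psi(\nu)$ to the two sums. The other children contribute at most
\begin{align*}
\varphi(\nu/r)&\le r^{-\eps}\varphi(\nu), & \kappa\psi(\nu/r)&=\kappa r^{-2-\eps}\psi(\nu) && \text{if }\nu\le r^3m,\\
\kappa\varphi(\nu/r^3)&=\kappa r^{-2-3\eps}\varphi(\nu), & \psi(\nu/r^3)&\le r^{-3\eps}\psi(\nu) && \text{if }\nu> r^3m.
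\end{align*}
By~\eqref{eq:r}, all four coefficients are at most $r^{-\eps/2}$, which proves~\eqref{eq:pot}.

Now sum~\eqref{eq:pot} over the levels of the tree, as a geometric series. The root has $n_v=\Theta(n)$, and $\varphi(n_v),\psi(n_v)\ge1$ at internal nodes. Each internal node has $O(1)$ children, so the leaves can be charged to their parents.

The first inequality shows that a query visits
\[
O(\varphi(n))=O\bigl(n^\eps(n/m)^{2/3}\bigr)=O\bigl(n^{1+\eps}/s^{1/3}\bigr)
\]
nodes. Apart from the scans already paid for, each takes $O(1)$ time.

The second shows that the sum of $\psi(n_v)$ over the nodes that contain a given site is
\[
O(\psi(n))=O(n^\eps m^2)=O(n^\eps s/n).
\]
In particular, this bounds the number of such nodes, so the storage is $O(n^\eps s)$. By the same count and Lemma~\ref{lem:split}, building a subtree on $\nu$ sites takes $O(\nu\psi(\nu))$ time, which is $O(n^\eps s)$ for the whole tree.

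Finally, an internal node $v$ is rebuilt on at most $2n_v$ sites, after more than $\delta n_v/4$ updates. Charging $O(\psi(n_v))$ to each of these updates pays for the rebuilding. An update reaches only nodes that contain its site, so its total charge is $O(n^\eps s/n)$. The search trees add a factor of $O(\log n)$. This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The brute-force search in Lemma~\ref{lem:split} makes the constants very large, and we have not tried to reduce the $n^\eps$ factors. In particular, for $s=n$ the paper~\cite{AKS} also states $O(n)$ storage and $O(\log^2n)$ update time for intersection detection. That refinement goes beyond its main theorem, and we do not reprove it.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AAEZ} P.~K. Agarwal, B.~Aronov, E.~Ezra and J.~Zahl, Efficient algorithm for generalized polynomial partitioning and its applications, \emph{SIAM J. Comput.} 50 (2021), 760--787.

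\bibitem{AES} P.~K. Agarwal, E.~Ezra and M.~Sharir, Nearly-tight bounds for vertical decomposition in three and four dimensions, arXiv:2605.09234, 2026. Preliminary version in \emph{Proc. SODA 2024}.

\bibitem{AKS} P.~K. Agarwal, M.~J. Katz and M.~Sharir, Dynamic nearest-neighbor searching under general metrics in $\reals^3$ and its applications, arXiv:2603.26585, 2026.

\bibitem{AM95} P.~K. Agarwal and J.~Matou\v{s}ek, Dynamic half-space range reporting and its applications, \emph{Algorithmica} 13 (1995), 325--345.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{Chan00} T.~M. Chan, Random sampling, halfspace range reporting, and construction of $({\le}k)$-levels in three dimensions, \emph{SIAM J. Comput.} 30 (2000), 561--575.

\bibitem{Chan10} T.~M. Chan, A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries, \emph{J. ACM} 57 (2010), Article 16.

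\bibitem{CM} B.~Chazelle and J.~Matou\v{s}ek, On linear-time deterministic algorithms for optimization problems in fixed dimension, \emph{J. Algorithms} 21 (1996), 579--597.

\bibitem{Cl88} K.~L. Clarkson, A randomized algorithm for closest-point queries, \emph{SIAM J. Comput.} 17 (1988), 830--847.

\bibitem{HS} D.~Halperin and M.~Sharir, New bounds for lower envelopes in three dimensions, with applications to visibility in terrains, \emph{Discrete Comput. Geom.} 12 (1994), 313--326.

\bibitem{HP} S.~Har-Peled, Approximating spanning trees with low crossing number, arXiv:0907.1131, 2009.

\bibitem{HW} D.~Haussler and E.~Welzl, $\eps$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{KMRSS} H.~Kaplan, W.~Mulzer, L.~Roditty, P.~Seiferth and M.~Sharir, Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications, \emph{Discrete Comput. Geom.} 64 (2020), 838--904.

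\bibitem{Kol} V.~Koltun, Almost tight upper bounds for vertical decompositions in four dimensions, \emph{J. ACM} 51 (2004), 699--730.

\bibitem{MS} D.~Marker and C.~Steinhorn, Definable types in o-minimal theories, \emph{J. Symbolic Logic} 59 (1994), 185--198.

\bibitem{MLS} J.-E. Mart\'{\i}nez-Legaz and I.~Singer, The structure of hemispaces in $\reals^n$, \emph{Linear Algebra Appl.} 110 (1988), 117--179.

\bibitem{Mat92} J.~Matou\v{s}ek, Reporting points in halfspaces, \emph{Comput. Geom.} 2 (1992), 169--186.

\bibitem{Mat95} J.~Matou\v{s}ek, Approximations and optimal geometric divide-and-conquer, \emph{J. Comput. System Sci.} 50 (1995), 203--208.

\bibitem{SA} M.~Sharir and P.~K. Agarwal, \emph{Davenport--Schinzel Sequences and Their Geometric Applications}, Cambridge University Press, 1995.

\bibitem{ShSh} M.~Sharir and H.~Shaul, Semialgebraic range reporting and emptiness searching with applications, \emph{SIAM J. Comput.} 40 (2011), 1045--1074.

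\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \emph{Theory Probab. Appl.} 16 (1971), 264--280.

\end{thebibliography}

\end{document}
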